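\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\def\CC{\mathcal{C}}\def\CD{\mathcal{D}}\def\CF{\mathcal{F}}
\def\CH{\mathcal{H}}\def\CT{\mathcal{T}}\def\CU{\mathcal{U}}
\def\CX{\mathcal{X}}
\def\add{\mathrm{add}}\def\coker{\mathrm{coker}}
\def\End{\mathrm{End}}\def\Endbar{\underline{\mathrm{End}}}
\def\Hom{\mathrm{Hom}}\def\Hombar{\underline{\mathrm{Hom}}}
\def\Ext{\mathrm{Ext}}\def\Im{\mathrm{Im}}
\def\mod{\mathrm{mod}}\def\modbar{\underline{\mathrm{mod}}}
\def\op{\mathrm{op}}\def\pr{\mathrm{pr}}\def\soc{\mathrm{soc}}
\def\ten{\otimes}

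\title{On maximal abelian subcategories of stable module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the distinguished abelian subcategories of the stable module
category of a selfinjective algebra which contain the simple modules, and we
construct further maximal ones from torsion pairs. It follows that for a group
algebra with two simple modules, a maximal distinguished abelian subcategory
can have any finite number of simple objects, or infinitely many. We also answer
Linckelmann's question whether an embedding of a module category as a
distinguished abelian subcategory comes from a bimodule: this holds over perfect
fields, and fails in general.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{Definition}[{\cite[Definition 1.1]{Lin}}]
A full additive subcategory $\CD$ of a triangulated category is a
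{\it distinguished abelian subcategory} if $\CD$ is abelian and the two
morphisms in each short exact sequence of $\CD$ are the first two morphisms of
an exact triangle. We take subcategories to be closed under isomorphisms, and
call $\CD$ {\it maximal} if no other distinguished abelian subcategory
contains it.
\end{Definition}

Let $A$ be a finite-dimensional selfinjective algebra over a field $k$, without
simple projective modules. Write $\ell(A)$ and $\ell(\CD)$ for the numbers of
isomorphism classes of simple $A$-modules and of simple objects of $\CD$.
According to a conjecture of Auslander and Reiten, $\ell(A)$ depends only on the
stable category $\modbar(A)$. With this conjecture in view, Linckelmann proved in
\cite[Theorem 1.2]{Lin} that if a distinguished abelian subcategory $\CD$ of
$\modbar(A)$ contains the simple modules, then these are its simple objects. By
Zorn's Lemma he deduced that some maximal $\CD$ satisfies $\ell(\CD)=\ell(A)$.
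Our first result determines all of these categories. In particular, each is the
module category of a quotient of $A$. We write $l(N)$ and $r(N)$ for the left
and right annihilators of an ideal $N$.

\begin{Theorem}\label{classification}
Let $A$ be a finite-dimensional selfinjective $k$-algebra without simple
projective modules.
\begin{enumerate}
\item[{\rm (i)}] The map $N\mapsto\mod(A/l(N))$ is an isomorphism from the poset
of ideals $N$ satisfying $\soc(A)\subseteq N$ and $N^2=0$ to the poset of
distinguished abelian subcategories of $\modbar(A)$ containing all simple modules.
\item[{\rm (ii)}] The maximal distinguished abelian subcategories containing all
simple modules correspond to the ideals $N$ which are maximal subject to $N^2=0$.
\item[{\rm (iii)}] If $A$ is symmetric and $e$, $f$ are idempotents in $A$, then
$\dim_k(eDf)+\dim_k(fDe)$ has the same value for all algebras $D=A/l(N)$ arising
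in {\rm (ii)}. In particular, these algebras have the same dimension.
\end{enumerate}
\end{Theorem}

This is proved in Section \ref{simpleSection}. The next result produces maximal
distinguished abelian subcategories which need not contain the simple modules.
It applies, for instance, to the trivial extension $A=B\oplus B^\vee$ of any
finite-dimensional algebra $B$, with $N=B^\vee$.

\begin{Theorem}\label{tilting}
Let $A$ be a symmetric $k$-algebra with an ideal $N$ such that $r(N)=N$, and set
$B=A/N$. Let $(\CT,\CF)$ be a torsion pair in $\mod(B)$ with $N\in\CT$, and let
$$\CH=\{V\in D^b(\mod(B))\mid H^{-1}(V)\in\CF,\ H^0(V)\in\CT,\
H^i(V)=0\text{ otherwise}\}$$
be its Happel--Reiten--Smal\o\ tilt. Then the canonical functor
$D^b(\mod(B))\to\modbar(A)$ embeds $\CH$ as a maximal distinguished abelian
subcategory.
\end{Theorem}

The natural strengthening of \cite[Theorem 1.2]{Lin} is that {\it every} maximal
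$\CD$, or at least every one with $\ell(\CD)$ finite, satisfies
$\ell(\CD)=\ell(A)$. This would describe $\ell(A)$ in terms of the triangulated
category $\modbar(A)$ alone. It is true for $p$-groups, but false for blocks of
finite groups, and neither inequality survives.

\begin{Theorem}\label{values}
The following hold.
\begin{enumerate}
\item[{\rm (i)}] Let $A$ be the trivial extension of the Kronecker algebra with
three arrows over any field, or the group algebra of $(C_3)^3\rtimes C_2$, with
$C_2$ acting by inversion, over a field of characteristic $3$. Then $\ell(A)=2$,
and for every $n\in\{0,1,2,\dots\}\cup\{\infty\}$ there is a maximal distinguished
abelian subcategory $\CD$ of $\modbar(A)$ with $\ell(\CD)=n$.
\item[{\rm (ii)}] Let $k$ be algebraically closed and $m\geq1$. Each of the pairs
$(5m,4m)$ and $(12m,15m)$ occurs as $(\ell(A),\ell(\CD))$, where $A$ is an
indecomposable selfinjective algebra of finite representation type and $\CD$ is
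maximal and equivalent to the module category of a finite-dimensional algebra.
\item[{\rm (iii)}] If $k$ is algebraically closed of characteristic $p$ and $P$ is
a nontrivial finite $p$-group, then $\ell(\CD)=1$ for every nonzero distinguished
abelian subcategory $\CD$ of $\modbar(kP)$.
\end{enumerate}
\end{Theorem}

Statement (i) is proved in Section \ref{numberSection}, statement (ii) in Examples
\ref{fewer} and \ref{more}, and statement (iii) in Corollary \ref{pgroups}. The
theorem neither proves nor disproves the Auslander--Reiten conjecture; see Remark
\ref{open} for what is left open.

By an {\it embedding} of $\mod(D)$ in $\modbar(A)$ we mean a fully faithful
$k$-linear functor whose essential image is a distinguished abelian subcategory.
The embeddings in Theorem \ref{classification} are given by bimodules. Whether this
holds for all embeddings is raised as an open question in \cite[Remark 2.10]{Lin}.

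\begin{Theorem}\label{bimodule}
Let $A$ be a finite-dimensional selfinjective $k$-algebra, $D$ a finite-dimensional
$k$-algebra, and $\Phi:\mod(D)\to\modbar(A)$ an embedding.
\begin{enumerate}
\item[{\rm (i)}] If $D/J(D)$ is separable, for instance if $k$ is perfect, then
$\Phi\cong Y\ten_D-$ for a finitely generated $A$-$D$-bimodule $Y$ which is
projective as a right $D$-module.
\item[{\rm (ii)}] Over every imperfect field of characteristic $2$ there is an
example, with $A$ symmetric and $D$ a field, in which $\Phi$ is not induced by any
finitely generated bimodule.
\end{enumerate}
\end{Theorem}

Section \ref{bimoduleSection} contains the proof of (i), and Example
\ref{inseparable} proves (ii).

\begin{Remark}
J\o rgensen \cite{Jor1}, \cite{Jor2} has developed a tilting theory for proper
abelian subcategories under the assumption that certain negative extension groups
vanish. The realisation functors of Keller and Vossieck \cite{KV} rest on an
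assumption of the same kind. Such assumptions are not available here, since
$\Hombar_A(U,\Sigma^{-1}U)$ is dual to $\Endbar_A(U)$ if $A$ is symmetric. Simple
objects in tilted hearts, and the corresponding bricks, are described in
\cite{AHL} and \cite{BCZ}; the Kronecker algebra with two arrows is treated in
\cite{Rapa}. The torsion pairs in Section \ref{numberSection} are of the kinds
familiar from that work and from stability conditions. A different intrinsic
approach to $\ell(A)$, through simple-minded systems, is due to Koenig and Liu
\cite{KL}; see \cite{CX}, \cite{Bis} for recent positive results. The generating
condition imposed on such systems is not imposed here.
\end{Remark}

\begin{Notation}
Algebras are finite-dimensional over $k$, and modules are finitely generated left
modules unless specified otherwise. We write $V^\vee$ for the $k$-dual of $V$,
$\Sigma$ for shift functors, and $\Hom^\pr_A$ for the maps factoring through a
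projective module. A {\it brick} is an object whose endomorphism ring is a division
ring, and a {\it semibrick} is a set of bricks with no nonzero morphisms between
distinct members. For $A$ selfinjective, $l$ and $r$ are mutually inverse
inclusion reversing bijections on the set of ideals.

We use the following results of \cite{Lin}, numbered as in its arXiv version. Here
$\CD$ is a distinguished abelian subcategory of a triangulated category $\CC$.
\begin{enumerate}
\item[(L1)] The morphism completing a short exact sequence of $\CD$ to an exact
triangle is unique, and it is natural with respect to morphisms of short exact
sequences (Proposition 5.1, Remark 6.9).
\item[(L2)] If $\CD\subseteq\CD'$ with $\CD'$ distinguished abelian in $\CC$, then
the inclusion is exact (Proposition 6.4).
\item[(L3)] If $W$ and $\Sigma W$ are in $\CD$, then $\Sigma W$ is projective in
$\CD$ (Corollary 5.4).
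\item[(L4)] For a proper ideal $I$ in a selfinjective algebra $A$, the following
are equivalent: the canonical functor $\mod(A/I)\to\modbar(A)$ is an embedding;
$r(I)\subseteq I$; $r(I)^2=0$; $\Hom_A^\pr(U,V)=0$ for all $A/I$-modules $U$, $V$
(Theorem 3.1). We then identify $\mod(A/I)$ with its essential image.
\end{enumerate}
\end{Notation}

\section{Distinguished abelian subcategories containing the simple modules}
\label{simpleSection}

The main step towards Theorem \ref{classification} is a converse to (L4).

\begin{Theorem}\label{quotient}
Let $A$ be selfinjective without simple projective modules, and let $\CD$ be a
distinguished abelian subcategory of $\modbar(A)$ containing all simple modules.
There is a unique ideal $I$ with $r(I)\subseteq I\subseteq J(A)$ and
$\CD=\mod(A/I)$.
\end{Theorem}

The following observation isolates the idea behind \cite[Theorem 1.2 (i)]{Lin}.

\begin{Lemma}\label{top}
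Let $\CX$ be a semibrick in an abelian category. Suppose that every nonzero object
has a nonzero morphism to a member of $\CX$. Then the simple objects are, up to
isomorphism, the members of $\CX$.
\end{Lemma}

\begin{proof}
Let $X\to Q$ be a nonzero epimorphism with $X\in\CX$, and choose a nonzero
morphism $Q\to X'$ with $X'\in\CX$. The composite is nonzero, hence invertible, so
$X\to Q$ is a monomorphism. Thus $X$ is simple. A nonzero morphism from a simple
object to a member of $\CX$ is then an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
Let $\CU$ be the class of modules in $\CD$ without nonzero projective summands.
Since projective modules are injective, submodules and quotients of members of
$\CU$ have no such summands either. If $U\in\CU$ and $S$ is simple, then a
surjection $U\to S$ is nonzero in $\modbar(A)$, for otherwise $U$ would map onto
the projective cover of $S$. By Lemma \ref{top}, the simple modules are simple
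in $\CD$.

Let $U'$ be a maximal submodule of $U\in\CU$. The map $U\to U/U'$ is a nonzero
morphism to a simple object of $\CD$, hence an epimorphism in $\CD$. Its kernel in
$\CD$ and the inclusion $U'\to U$ both complete it to an exact triangle. Therefore
$U'\in\CU$, and the inclusion is a monomorphism in $\CD$. By induction this holds
for every submodule $U'$ of $U$. Comparing triangles again shows that $U\to U/U'$
is a cokernel of the inclusion in $\CD$. Thus $U/U'\in\CU$, and $U\to U/U'$ is an
epimorphism in $\CD$.

A nonzero homomorphism between members of $\CU$ therefore factors in $\CD$ as an
epimorphism onto a nonzero object followed by a monomorphism. So it is nonzero in
$\CD$; that is, $\Hom_A^\pr$ vanishes on $\CU$.

Let $I$ be the common annihilator of the members of $\CU$. Since $A$ is
finite-dimensional, $A/I$ embeds in a finite direct sum of members of $\CU$. As
$\CU$ is closed under finite sums, submodules and quotients, it is the class of all
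$A/I$-modules. We have $r(I)\subseteq I$ by (L4), and $I\subseteq J(A)$ because
$\CU$ contains the simple modules. Finally, if $r(I')\subseteq I'$, then by (L4) no
$A/I'$-module has a nonzero projective summand over $A$. Thus $\CD=\mod(A/I')$
forces $\CU$ to be the class of $A/I'$-modules, and $I'=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Put $N=r(I)$, so that $I=l(N)$. The conditions $r(I)\subseteq I\subseteq J(A)$ are
equivalent to $N^2=0$ and $\soc(A)\subseteq N$. Theorem \ref{quotient} and (L4)
give the bijection in (i). It preserves inclusions in both directions, because $I$
is the common annihilator of $\CU$.

Since no simple module is projective, $\soc(A)\subseteq J(A)$. If $N^2=0$, then
$N\subseteq J(A)$, and hence $(N+\soc(A))^2=0$. So maximal square-zero ideals
contain $\soc(A)$, and (ii) follows from (i).

For (iii) we use the classical argument comparing maximal isotropic subspaces.
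Let $s$ be a symmetrising form. With respect to the form $(a,b)\mapsto s(ab)$, the
orthogonal space of an ideal $N$ is $l(N)=r(N)$. Let $N$, $N'$ be maximal
square-zero ideals. The ideal $N+(N'\cap N^\perp)$ is totally isotropic, so it has
square zero and equals $N$. Hence $N'\cap N^\perp=N\cap N'$, and likewise
$N\cap N'^\perp=N\cap N'$. Thus the bimodules $N/(N\cap N')$ and $N'/(N\cap N')$
are dual to each other. It follows that $\dim_k(eNf)+\dim_k(fNe)$ is unchanged if
$N$ is replaced by $N'$. Since $A/l(N)\cong N^\vee$ as bimodules, this proves (iii).
\end{proof}

For $p$-groups we obtain all distinguished abelian subcategories. In
\cite[Theorem 4.4]{Lin} the same description is given for those which are assumed
to be module categories embedded by a bimodule. As there, we use Carlson's theorem
\cite[Theorem 1]{Car} that a $kP$-module $V$ with $\Endbar_{kP}(V)\cong k$ is
endotrivial.

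\begin{Corollary}\label{pgroups}
Let $k$ be algebraically closed of characteristic $p$, and $P$ a nontrivial finite
$p$-group. The nonzero distinguished abelian subcategories of $\modbar(kP)$ are the
categories $V\ten_k\mod(kP/I)$, where $V$ is endotrivial and $I$ is a proper ideal
containing $r(I)$. Each has one simple object up to isomorphism.
\end{Corollary}

\begin{proof}
For $V$ endotrivial, $V\ten_k-$ is a triangle equivalence with inverse
$V^\vee\ten_k-$. So the categories listed are distinguished abelian. Given
$\CD\neq0$, choose $V\neq0$ in $\CD$ with $\dim_k\End_\CD(V)$ minimal. Suppose that
$V$ has a nonzero noninvertible endomorphism, with image factorisation
$\iota\pi:V\to U\to V$. Then $g\mapsto\iota g\pi$ embeds $\End_\CD(U)$ in
$\End_\CD(V)$ and misses the identity, contradicting minimality. Thus
$\End_\CD(V)\cong k$, and $V$ is endotrivial. Now $V^\vee\ten_k\CD$ contains the
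trivial module, and Theorem \ref{quotient} applies.
\end{proof}

\section{Torsion pairs and maximal distinguished abelian subcategories}
\label{tiltSection}

In this section we prove Theorem \ref{tilting}, and we keep its notation. A
symmetrising form identifies $N=N^\perp$ with $B^\vee$ as a $B$-$B$-bimodule. Hence
$\CT$ contains all injective $B$-modules. It also contains $N\ten_AM$ for every
$A$-module $M$, this being a quotient of a sum of copies of $N$. By \cite{HRS},
$\CH$ is the heart of a $t$-structure. Its short exact sequences are the exact
triangles with terms in $\CH$, and each $V\in\CH$ is an extension of $H^0(V)$ by
$\Sigma H^{-1}(V)$.

We identify $\modbar(A)$ with the quotient of $D^b(\mod(A))$ by the perfect
complexes (\cite{Buch}, \cite{Rick}), and write $\Phi$ for the resulting triangle
functor $D^b(\mod(B))\to\modbar(A)$. We use the standard description of morphisms by
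complete resolutions \cite[Chapter 6]{Buch}. Let $P$ be a projective resolution of a
bounded complex $U$ of $A$-modules. Let $Q$ be an acyclic complex of projective
modules with a chain map $Q\to P$ which is bijective in all sufficiently negative
degrees. Then for bounded $V$ we have $\Hombar_A(U,V)\cong\Hom_{K(A)}(Q,V)$, where
$K(A)$ is the homotopy category, and the quotient functor is given on morphisms by
restriction along $Q\to P$.

\begin{Lemma}\label{faithful}
The restriction of $\Phi$ to $\CH$ is fully faithful.
\end{Lemma}

\begin{proof}
Let $U,V\in\CH$ be represented by complexes of $B$-modules in degrees $-1$ and $0$.
Let $P\to U\to I$ be a projective and an injective resolution over $A$, and put
$\bar P=P/NP$. Complete $\bar P\to U$ to a triangle $L\to\bar P\to U\to\Sigma L$ in
$D^-(\mod(B))$. Since the composite $P\to\bar P\to U$ is a quasi-isomorphism,
$$H^i(L)\cong\coker(H^i(P)\to H^i(\bar P))\cong H^{i+1}(NP).$$
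So $H^i(L)=0$ for $i\geq0$, and $H^{-1}(L)\cong N\ten_AH^0(U)$ lies in $\CT$. As
$H^{-1}(V)\in\CF$, there are no nonzero morphisms from $L$ or $\Sigma L$ to $V$.
Therefore
$$\Hom_{D^b(\mod(B))}(U,V)\cong\Hom_{K(B)}(\bar P,V)=\Hom_{K(A)}(P,V).$$

We may take for $Q$ the cone of $P\to I$, shifted by $-1$. This gives an exact
sequence
$$\Hom_{K(A)}(I,V)\to\Hom_{K(A)}(P,V)\to\Hom_{K(A)}(Q,V)
\to\Hom_{K(A)}(\Sigma^{-1}I,V).$$
The image of $U\to I$ is annihilated by $N$. Since the terms of $I$ are projective,
this image lies in $r(N)I=NI$. Every chain map $I\to V$ vanishes on $NI$, so the
first map in the sequence is zero. As $A$ is symmetric, $\Hom_A(P',M)$ is naturally
dual to $\Hom_A(M,P')$ for $P'$ projective. Hence the last term is dual to
$$\Hom_{K(A)}(V,\Sigma^{-1}I)\cong\Hom_A(H^0(V),H^{-1}(U))=0.$$
The middle map is therefore bijective.
\end{proof}

\begin{Lemma}\label{recognise}
Let $W$ be an $A$-module such that $\Hombar_A(W,\Phi(-))$ sends monomorphisms in
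$\CH$ to injective maps. Then $W\cong\Phi(V)$ for some $V\in\CH$.
\end{Lemma}

\begin{proof}
Let $Q$ be an acyclic complex of projective $A$-modules with
$W=\coker(Q^{-1}\to Q^0)$. Let $C=Q/NQ$, with differential $d$, and put
$$M=\coker(d^{-1}),\qquad H=H^0(C)\subseteq M,\qquad L=\coker(d^0).$$
For a $B$-module $U$, the space $G(U)=\Hombar_A(W,U)$ is $\Hom_B(M,U)$ modulo the
maps which factor through $M\to C^1$. Since $M/H\cong\Im(d^0)$, restriction to $H$
gives a natural exact sequence
\begin{equation}\label{Gsequence}
0\to\Ext^1_B(L,U)\to G(U)\to\Hom_B(H,U).
\end{equation}

We first show that $C$ splits in degree $0$. For $T\in\CT$, an injective envelope
$T\to I$ over $B$ is a monomorphism in $\CH$, because $I$ and $I/T$ are in $\CT$.
So $G(T)\to G(I)$ is injective, and \eqref{Gsequence} yields
\begin{equation}\label{Extzero}
\Ext^1_B(L,T)=0\qquad\text{for all }T\in\CT.
\end{equation}
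If $U\to I$ is an injective envelope of an arbitrary $B$-module, then
$\Ext^2_B(L,U)\cong\Ext^1_B(L,I/U)=0$. Hence $\Im(d^0)$ is projective. Write
$C^0=Z\oplus E$ with $Z=\ker(d^0)$. Then $C=C'\oplus C''$, where
$$C'=(\cdots\to C^{-2}\to C^{-1}\to Z),\qquad C''=(E\to C^1\to C^2\to\cdots).$$
In particular, $H$ is a direct summand of $M$, and the last map in
\eqref{Gsequence} is surjective.

Next we show that $H\in\CT$. Let $F\in\CF$, with injective envelope $F\to I$. The
sequence $0\to I\to I/F\to\Sigma F\to0$ is exact in $\CH$, so $G(I)\to G(I/F)$ is
injective. Thus $G(F)\to G(I)$ is zero. But $G(F)\to\Hom_B(H,F)$ is surjective and
$\Hom_B(H,F)\to\Hom_B(H,I)$ is injective. So $\Hom_B(H,F)=0$, as required.

Since $Q$ is acyclic and $NQ\cong N\ten_BC$, the connecting maps
$H^i(C)\to H^{i+1}(N\ten_BC)$ are isomorphisms. In particular,
\begin{equation}\label{decomposition}
H^{-1}(C')=H^{-1}(C)\cong H^0(N\ten_BC')\oplus H^0(N\ten_BC'').
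\end{equation}
The first summand is $N\ten_BH$, which lies in $\CT$. The second lies in $\CF$.
Indeed, $\Hom_B(T,N\ten_BP')$ is naturally dual to $\Hom_B(P',T)$ for projective
$P'$. So $\Hom_B(T,H^0(N\ten_BC''))$ is dual to $\Ext^1_B(L,T)$, which vanishes for
$T\in\CT$ by \eqref{Extzero}.

Let $T'\subseteq\ker(d^{-1})$ be the inverse image of the torsion submodule of
$H^{-1}(C')$. The complex $V=(C^{-1}/T'\to Z)$ belongs to $\CH$ and is a quotient of
$C'$. Lift the decomposition of $C^0$ to $Q^0=\tilde Z\oplus\tilde E$, and consider
the quotient complex
$$Q'=(\cdots\to Q^{-2}\to Q^{-1}\to Q^0/\tilde E)$$
of $Q$. It is the quotient of a projective resolution of $W$ by a projective module
in degree $0$. Hence $Q'\cong W$ in $\modbar(A)$, and $H^i(Q')=0$ for $i\leq-2$.

We have $Q'/NQ'=C'$. Compare the long exact sequences of $NQ\to Q\to C$ and
$NQ'\to Q'\to C'$. In the second, the connecting map
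$H^{-2}(C')\to H^{-1}(N\ten_BC')$ is bijective, and the connecting map
$H^{-1}(C')\to H^0(N\ten_BC')$ is the first projection in \eqref{decomposition}.
Thus $H^0(Q')$ maps isomorphically onto $H$, and $H^{-1}(Q')$ maps isomorphically
onto a complement of the torsion submodule of $H^{-1}(C')$. So the composite
$Q'\to C'\to V$ is a quasi-isomorphism, and $W\cong\Phi(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tilting}]
By Lemma \ref{faithful}, the essential image $\CD$ of $\CH$ is equivalent to $\CH$.
It is distinguished because $\Phi$ is a triangle functor. If $\CD'$ is a
distinguished abelian subcategory containing $\CD$, then monomorphisms of $\CD$
remain monomorphisms in $\CD'$ by (L2). Every object of $\CD'$ therefore satisfies
the hypothesis of Lemma \ref{recognise}, and so $\CD'=\CD$.
\end{proof}

\section{Simple objects in maximal distinguished abelian subcategories}
\label{numberSection}

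We now prove Theorem \ref{values} (i). Let $\Lambda$ be the Kronecker algebra with
idempotents $e_0$, $e_1$ and arrows $x,y,z\in e_1\Lambda e_0$. A $\Lambda$-module
$U$ is given by three linear maps $x,y,z:U_0\to U_1$, where $U_i=e_iU$. Let $S_0$,
$S_1$ be the simple modules. If $U$, $V$ have dimension vectors $(a,b)$, $(c,d)$,
then
$$\chi(U,V)=\dim_k\Hom_\Lambda(U,V)-\dim_k\Ext^1_\Lambda(U,V)=ac+bd-3ad.$$
The first lemma collects what we need about the two algebras in the theorem.

\begin{Lemma}\label{algebras}
Each algebra $A$ in Theorem \ref{values} {\rm (i)} is symmetric and has an ideal
$N=r(N)$ such that $B=A/N$ has the following properties.
\begin{enumerate}
\item[{\rm (a)}] $\Lambda$ is the quotient of $B$ by a nilpotent ideal. In
particular, $\ell(A)=2$.
\item[{\rm (b)}] For suitable lifts of $e_0,e_1,x,y,z$ to $B$, we have
$e_1N=\lambda e_0N+\mu e_0N$ whenever $\lambda$, $\mu$ are linearly independent
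linear forms in $x,y,z$. This remains true after any extension of $k$.
\item[{\rm (c)}] A brick in $\mod(B)$ is either a $\Lambda$-module, or has both a
quotient $S_1$ and a submodule $S_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $A=\Lambda\oplus\Lambda^\vee$ take $N=\Lambda^\vee$. Then $B=\Lambda$. The module
$N$ is the sum of $S_0$ and the module $k^3\to k$ on which $x,y,z$ act as the
coordinate functions. All statements are clear.

Let $A$ be the group algebra, let $g_1,g_2,g_3$ generate $(C_3)^3$, and let $\sigma$
generate $C_2$. The three elements $g_i-g_i^{-1}$, which we call $x,y,z$, identify
$k(C_3)^3$ with $R=k[x,y,z]/(x^3,y^3,z^3)$. The homogeneous components
$R_0,\dots,R_6$ have dimensions $1,3,6,7,6,3,1$. Put $e_0=(1+\sigma)/2$ and
$e_1=(1-\sigma)/2$. Since $\sigma$ acts on $R_j$ by $(-1)^j$, we have
$re_i=e_{i+j}r$ for $r\in R_j$, with the indices of the $e_i$ read modulo $2$. It
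follows that
$$N=R_{\geq4}e_0\oplus R_{\geq3}e_1$$
is an ideal. We have $N^2=0$, because $R_7=0$ and $e_1R_3e_1=0$. As
$\dim_k(N)=10+17=\frac12\dim_k(A)$, we get $r(N)=N$. The quotient of $A$ by the
nilpotent ideal $R_{\geq2}e_0\oplus R_{\geq1}e_1$, which contains $N$, is $\Lambda$.
This proves (a).

Every linear form has cube zero in $R$, since the characteristic is $3$. Hence
$R/(\lambda,\mu)$ vanishes in degrees at least $3$; that is,
$R_{j+1}=\lambda R_j+\mu R_j$ for $j\geq2$. Now (b) follows from
$$e_0N=(R_4\oplus R_6)e_0\oplus(R_3\oplus R_5)e_1,\qquad
e_1N=R_5e_0\oplus(R_4\oplus R_6)e_1.$$

The elements of $R_2$ are central and nilpotent, so they annihilate any brick $Y$.
Thus $J^2Y=0$, where $J=J(A)$. Choose decompositions $e_iY=Y_i'\oplus e_iJY$. Then
$Y$ is the direct sum of the submodules $Y_0'\oplus e_1JY$ and $Y_1'\oplus e_0JY$,
so it equals one of them. The first is a $\Lambda$-module, and so is the second if
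$e_0JY=0$. In the remaining case $Y$ has a quotient $S_1$ and a submodule $S_0$.
\end{proof}

\begin{Lemma}\label{semibrick}
There is an infinite semibrick of $\Lambda$-modules, each satisfying
$\Hom_B(N,-)=0$, which has a member $Z$ such that every nonzero $B$-module $M$ has
$\Hom_B(M,Z)\neq0$ or $\Ext^1_B(M,Z)\neq0$.
\end{Lemma}

\begin{proof}
For a monic irreducible $f\in k[t]$, let $E_f$ have both components equal to
$k[t]/(f)$, with $x,y,z$ acting as $t,0,1$. Let $P_0$, $P_1$ be the spaces of forms
of degrees $1$, $2$ in $k[x,y]$. They form a module $P$ of dimension vector $(2,3)$,
on which $x,y$ act by multiplication and $z$ acts as zero.

The $E_f$ form an infinite semibrick, and $\End_\Lambda(P)=k$. There are no nonzero
maps between $P$ and $E_f$ in either direction. This is because $z$ is bijective on
$E_f$ and zero on $P$, while $x$ is injective on $P_0$ and $P_0$ generates $P$.
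Since $\chi(P,E_t)=-1$, there is a nonsplit sequence
$$0\to E_t\to Z\to P\to0.$$
An endomorphism of $Z$ induces scalars on $E_t$ and $P$. These scalars agree because
the sequence does not split, and they determine the endomorphism because
$\Hom_\Lambda(P,E_t)=0$. Thus $Z$ and the $E_f$ with $f\neq t$ form a semibrick.

It suffices for the vanishing of $\Hom_B(N,-)$ to treat $P$ and the $E_f$. Let $U$
be the image of a map from $N$ to one of these. It inherits property (b) of Lemma
\ref{algebras}. If $U\subseteq P$, then $U_1=xU_0=yU_0$, which forces $U=0$. If
$U\subseteq E_f$, then $U_0\subseteq U_1$ via $z$. Take a root $\alpha$ of $f$ in an
extension $k'$, and apply (b) to $x-\alpha z$ and $y$. This gives
$k'\ten U_1=(t-\alpha)(k'\ten U_0)$. So $U_0=U_1$ is an ideal of the field
$k[t]/(f)$, and $t-\alpha$ is bijective on $k'\ten U_0$. As $t-\alpha$ is not
bijective on $k'[t]/(f)$, we get $U=0$.

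Finally, let $M\neq0$ satisfy $\Hom_B(M,Z)=0=\Ext^1_B(M,Z)$. By (a), the module
$\bar M=\Lambda\ten_BM$ is nonzero; let $(a,b)$ be its dimension vector. Pulling back
along $M\to\bar M$ embeds $\Ext^1_\Lambda(\bar M,Z)$ in $\Ext^1_B(M,Z)$, since any map
from $M$ to a $\Lambda$-module factors through $\bar M$. Hence
$0=\chi(\bar M,Z)=4b-9a$. But then $\chi(\bar M,E_t)=b-2a=a/4>0$. So $M$ has a
nonzero map to $E_t\subseteq Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values} {\rm (i)}]
By Theorem \ref{tilting}, it suffices to find a torsion pair in $\mod(B)$ with
$N\in\CT$ and $\ell(\CH)=n$.

Let $1\leq n\leq\infty$. Choose a subset $\CX$ of size $n$ of the semibrick in Lemma
\ref{semibrick}, with $Z\in\CX$. Let $\CT$ consist of the modules with no nonzero map
to a member of $\CX$. Then $N\in\CT$ and $\CX\subseteq\CF$, so $\Sigma\CX$ is a
semibrick in $\CH$. Let $V\in\CH$ be nonzero. If $T=H^0(V)$ is nonzero, then
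$\Ext^1_B(T,Z)\neq0$, and composing with the epimorphism $V\to T$ gives a nonzero
morphism $V\to\Sigma Z$. Otherwise $V=\Sigma F$ with $0\neq F\in\CF$. Then
$F\notin\CT$, so $V$ again has a nonzero morphism to a member of $\Sigma\CX$. Lemma
\ref{top} shows that $\ell(\CH)=n$.

Let $n=0$. Put $\theta=\sqrt2-1$ and $w(M)=\dim_k(e_0M)-\theta\dim_k(e_1M)$. Let
$\CT$ consist of the modules all of whose nonzero quotients have $w>0$, and $\CF$ of
those all of whose nonzero submodules have $w<0$. Since $\theta$ is irrational, this
is a torsion pair; the torsion submodule is the one on which $w$ is largest. We have
$S_0\in\CT$ and $S_1\in\CF$. By (b), every quotient $U$ of $N$ satisfies
$\dim_k(e_1U)\leq2\dim_k(e_0U)$. As $2\theta<1$, this gives $N\in\CT$. If $T\in\CT$
and $F\in\CF$ are nonzero $\Lambda$-modules, of dimension vectors $(a,b)$ and
$(c,d)$, then $b<a/\theta$ and $c<\theta d$. Hence
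\begin{equation}\label{negative}
\chi(T,F)<ad(\theta+\theta^{-1}-3)=ad(2\sqrt2-3)<0.
\end{equation}

Suppose that $\CH$ has a simple object. It is of the form $Y$ with $Y\in\CT$, or
$\Sigma Y$ with $Y\in\CF$. In either case $Y$ is a brick, and hence a
$\Lambda$-module by (c).

In the first case, let $F\in\CF$ be a nonzero $\Lambda$-module. By \eqref{negative}
there is a nonsplit sequence $0\to F\to F'\to Y\to0$ of $\Lambda$-modules. The
corresponding morphism $Y\to\Sigma F$ is a monomorphism in $\CH$, so its cone
$\Sigma F'$ lies in $\CH$. Thus $F'\in\CF$ and $w(F')=w(F)+w(Y)$. Starting with $S_1$
and repeating, we reach a module in $\CF$ with $w>0$, which is impossible.

In the second case, let $T\in\CT$ be a nonzero $\Lambda$-module. A nonsplit sequence
$0\to Y\to T'\to T\to0$ of $\Lambda$-modules gives an epimorphism $T\to\Sigma Y$ in
$\CH$ with kernel $T'$. Thus $T'\in\CT$. Starting with $S_0$ and repeating, we reach a
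module in $\CT$ with $w<0$, again impossible. So $\ell(\CH)=0$.
\end{proof}

\section{Embeddings and bimodules}\label{bimoduleSection}

We prove Theorem \ref{bimodule} (i) by lifting a bimodule through the powers of
$J(D)$. This is the usual procedure in noncommutative deformation theory (cf.\
\cite{Lau}). The point is that the given embedding supplies a lift at each stage.

Let $\Phi:\mod(D)\to\modbar(A)$ be an embedding. For a short exact sequence
$\xi:0\to U\to V\to W\to0$ in $\mod(D)$, let
$$\partial_\Phi(\xi)\in\Hombar_A(\Phi W,\Sigma\Phi U)=\Ext^1_A(\Phi W,\Phi U)$$
be the morphism given by (L1). The map $\partial_\Phi$ on $\Ext^1_D(W,U)$ is natural
in both variables, and therefore additive. If $\Psi=Y\ten_D-$ is exact, we write
$\partial_\Psi(\xi)$ for the class of $Y\ten_D\xi$. When $\Psi$ is an embedding, the
two notations agree by uniqueness.

\begin{Lemma}\label{separable}
Let $S$ be a separable algebra and let $U$, $V$ be $A$-$S$-bimodules. The forgetful
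map identifies $\Ext^1_{A\ten_kS^\op}(U,V)$ with the space of elements of the
$S$-$S$-bimodule $\Ext^1_A(U,V)$ which commute with $S$.
\end{Lemma}

\begin{proof}
A projective resolution $P$ of the bimodule $U$ is also a projective resolution over
$A$. The complex $\Hom_{A\ten_kS^\op}(P,V)$ consists of the elements of $\Hom_A(P,V)$
which commute with $S$. Taking such elements is an exact functor, because $S$ is
separable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bimodule} {\rm (i)}]
We use induction on $\dim_k(D)$. Put $R=J(D)$. By the Wedderburn--Malcev theorem,
$D=S\oplus R$ for a separable subalgebra $S$.

Suppose that $R=0$. Represent $\Phi(D)$ by a module $Y$ without nonzero projective
summands. The ideal $\End_A^\pr(Y)$ contains no nonzero idempotent, so it is
nilpotent. By Wedderburn--Malcev, the isomorphism $D^\op\cong\Endbar_A(Y)$ lifts to a
homomorphism $D^\op\to\End_A(Y)$. The functors $\Phi$ and $Y\ten_D-$ agree on $D$ and
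its endomorphisms, hence on $\add(D)=\mod(D)$.

Now let $R\neq0$, let $I$ be the last nonzero power of $R$, and put $D'=D/I$. Since
$IR=RI=0$, both $I$ and $R$ are $D'$-$D'$-bimodules. By induction, after replacing
$\Phi$ by an isomorphic functor, we may assume that $\Phi$ equals $Y'\ten_{D'}-$ on
$\mod(D')$, with $Y'$ projective as a right $D'$-module. Consider
$$\varepsilon:\ 0\to I\xrightarrow{\ \iota\ }D\xrightarrow{\ \pi\ }D'\to0.$$

We first construct a bimodule. Right multiplication by an element of $S$ is an
endomorphism of $\varepsilon$, so $\partial_\Phi(\varepsilon)$ commutes with $S$. By
Lemma \ref{separable}, it is the class of a sequence of $A$-$S$-bimodules
\begin{equation}\label{lift}
0\to Y'\ten_{D'}I\to Y\to Y'\to0.
\end{equation}
Let $\eta$ be the sequence $0\to I\to R\to R/I\to0$ in $\mod(D')$. By naturality, the
pullback of \eqref{lift} along the multiplication map $Y'\ten_{D'}R/I\to Y'$ has
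class $\partial_\Phi(\eta)$ over $A$. This is also the class of $Y'\ten_{D'}\eta$. By
Lemma \ref{separable}, the two are equivalent as extensions of $A$-$S$-bimodules. So
there is a bimodule homomorphism
$$j:Y'\ten_{D'}R\to Y$$
which is the identity on $Y'\ten_{D'}I$ and lifts the multiplication map.

For $y\in Y$ with image $\bar y\in Y'$, and $r\in R$, define $yr=j(\bar y\ten r)$. For
$r'\in R$ we have $(yr)r'=j(\bar yr\ten r')=y(rr')$. For $s\in S$ we have
$(ys)r=y(sr)$ and $(yr)s=y(rs)$. Thus $Y$ is an $A$-$D$-bimodule with
$YI=Y'\ten_{D'}I$ and $Y/YI=Y'$. A projective cover $P$ of the right $D$-module $Y$
satisfies $P/PI\cong Y'$ and $PI\cong Y'\ten_{D'}I$. So $\dim_k(P)=\dim_k(Y)$, and $Y$
is projective over $D$. The exact functor $\Psi=Y\ten_D-$ agrees with $\Phi$ on
$\mod(D')$, and it sends $\varepsilon$ to \eqref{lift}. Hence
$\partial_\Psi(\varepsilon)=\partial_\Phi(\varepsilon)$.

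Next we show that $\Psi$ takes values in the essential image of $\Phi$. Let $V$ be a
$D$-module. The end terms of $\xi:0\to IV\to V\to V/IV\to0$ are $D'$-modules. A
surjection $D^n\to V$ induces a morphism from $\varepsilon^n$ to $\xi$. By naturality,
$\partial_\Psi(\xi)-\partial_\Phi(\xi)$ vanishes on composition with
$\Phi(D'^n)\to\Phi(V/IV)$. It therefore factors through $\partial_\Phi(\omega)$, where
$\omega$ is the sequence $0\to L\to D'^n\to V/IV\to0$. Since $\Phi$ is full, there is a
homomorphism $g:L\to IV$ with
$$\partial_\Psi(\xi)=\partial_\Phi(\xi)+\Sigma\Phi(g)\circ\partial_\Phi(\omega)
=\partial_\Phi(\xi+g_*\omega).$$
So $\Psi(V)\cong\Phi(V')$, where $V'$ is the middle term of the Baer sum
$\xi+g_*\omega$. Note that $\dim_k(V')=\dim_k(V)$.

It follows that $\Psi\cong\Phi\circ G$, where $G=\Hombar_A(\Phi D,\Psi(-))$ is a
$k$-linear endofunctor of $\mod(D)$ preserving dimensions. This functor sends short
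exact sequences to sequences which are exact in the middle. Counting dimensions shows
that it is exact, and so $G\cong G(D)\ten_D-$.

It remains to show that $G$ is an equivalence. Since
$\partial_\Psi(\varepsilon)=\partial_\Phi(\varepsilon)$, there is an isomorphism
$\gamma:\Psi D\to\Phi D$ with $\gamma\Psi(\iota)=\Phi(\iota)$ and
$\Phi(\pi)\gamma=\Psi(\pi)$. Write $m_d$ for right multiplication by $d\in D$, and
define an algebra endomorphism $\rho$ of $D$ by
$$\gamma\Psi(m_d)\gamma^{-1}=\Phi(m_{\rho(d)}).$$
Then $G(D)$ is $D$ with the right action twisted by $\rho$. Composing the last equation
with $\Phi(\pi)$ shows that $\rho(d)\equiv d$ modulo $I$. For $d\in I$ we have
$m_d=\iota u\pi$ for a homomorphism $u:D'\to I$, and $\Psi(u)=\Phi(u)$; so $\rho(d)=d$.
Thus $\rho$ is an automorphism and $G$ is an equivalence. Twisting the right action on
$Y$ by $\rho^{-1}$ gives a bimodule inducing $\Psi\circ G^{-1}\cong\Phi$.
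\end{proof}

By \cite[Remark 2.11]{Lin}, it follows that for $D/J(D)$ separable every embedding
extends to a triangle functor $D^b(\mod(D))\to\modbar(A)$.

\section{Examples and further remarks}

The first two examples prove Theorem \ref{values} (ii), with $k$ algebraically
closed. We use that a distinguished abelian subcategory is closed under direct
summands, since idempotents split in it.

\begin{Example}\label{fewer}
Let $A$ be the indecomposable selfinjective Nakayama algebra with $5m$ simple modules
and Loewy length $3$. The indecomposable objects of $\modbar(A)$ can be labelled
$U_i$, for $i\in\mathbb Z/10m$, so that the Auslander--Reiten triangles are
$U_i\to U_{i+1}\to U_{i+2}\to\Sigma U_i$. The space $\Hombar_A(U_i,U_j)$ is
$1$-dimensional for $j\in\{i,i+1\}$ and zero otherwise.

Let $\CD$ be the additive closure of the $U_i$ with $i\equiv0,1,2$ modulo $5$. This is
a product of $2m$ copies of the module category of a quiver of type $A_2$. Its short
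exact sequences are sums of split sequences and sequences
$0\to U_{5j}\to U_{5j+1}\to U_{5j+2}\to0$. So $\CD$ is distinguished abelian, and
$\ell(\CD)=4m$.

In any distinguished abelian subcategory $\CD'\supseteq\CD$, the map $U_1\to U_2$ is an
epimorphism and $U_5\to U_6$ is a monomorphism, by (L2). The composites
$U_1\to U_2\to U_3$ and $U_4\to U_5\to U_6$ are zero, so $\CD'$ contains neither $U_3$
nor $U_4$. The same argument applies to the other indices. Hence $\CD$ is maximal.
\end{Example}

\begin{Example}\label{more}
Let $B$ be a path algebra of type $D_4$, and let $A$ be the orbit algebra of its
repetitive algebra under the $3m$-th power of the Nakayama automorphism. Then
$\ell(A)=12m$. By \cite{Hap} and \cite{Gab}, $\modbar(A)$ is the orbit category of
$D^b(\mod(B))$ under $(\tau\Sigma^2)^{3m}=\tau^{-15m}$. Its indecomposable objects are
$c_p$ and $l_p^i$, for $p\in\mathbb Z/15m$ and $i=1,2,3$. The irreducible maps are
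$c_p\to l_p^i\to c_{p+1}$, and $\Sigma$ adds $3$ to $p$. All these objects are bricks.
The mesh relations show that there is a nonzero morphism
\begin{itemize}
\item $l_p^i\to l_q^j$ exactly if $q\in\{p,p+2\}$ and $j=i$, or $q=p+1$ and $j\neq i$;
\item $c_p\to l_q^j$ exactly if $q\in\{p,p+1\}$;
\item $c_p\to c_q$ exactly if $q\in\{p,p+1,p+2\}$.
\end{itemize}
Thus $\CX=\{l_p^i\mid 3\text{ divides }p\}$ is a semibrick with $\Sigma\CX=\CX$. So
$\CD=\add(\CX)$ is a semisimple distinguished abelian subcategory, and
$\ell(\CD)=15m$. The indecomposable objects with no nonzero morphism to $\CX$ are the
$c_p$ with $p\equiv1$ modulo $3$, and these also form a semibrick.

Let $\CD'\supseteq\CD$ be distinguished abelian. Suppose that $\CD'$ contains such a
$c_p$; by symmetry, let $p=1$. Consider the irreducible map $g:l_0^1\to c_1$. Its
cokernel in $\CD'$ is a quotient of $c_1$, so it has no nonzero morphism to $\CX$. If
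it were nonzero, projecting onto a summand would give a nonzero map $c_1\to c_q$, with
$q\equiv1$ modulo $3$, which annihilates $g$. Such a map is invertible, which is
absurd. So $g$ is an epimorphism. Its cone is $l_1^1$, and hence its kernel is a
monomorphism $l_{-2}^1\to l_0^1$ in $\CD'$. But there is a nonzero map
$l_{-3}^2\to l_{-2}^1$ and none from $l_{-3}^2$ to $l_0^1$, a contradiction.

Therefore every nonzero object of $\CD'$ has a nonzero morphism to a member of $\CX$.
The members of $\CX$ are simple in $\CD'$ by Lemma \ref{top}, and projective by (L3).
So this morphism is a split epimorphism. It follows that $\CD'=\CD$.
\end{Example}

The next example proves Theorem \ref{bimodule} (ii). The module $X$ in it is the
well-known $3$-dimensional endotrivial module of the dihedral group of order $8$
(cf.\ \cite{CT}).

\begin{Example}\label{inseparable}
Let $k$ have characteristic $2$, and let $a\in k$ be a nonsquare. Then $D=k(\alpha)$,
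where $\alpha^4=a$, is a field of degree $4$ over $k$. Let
$$B=k\langle x,y\rangle/(x^2,\ y^2,\ xyxy-yxyx).$$
This is a local symmetric algebra of dimension $8$, with socle spanned by $xyxy$. The
element $\zeta=xy+yx$ is central, has square zero, and acts on $B$ with rank $4$. Set
$$A=B[u]/(u^4-a-\zeta),$$
with $u$ central. Applying a symmetrising form of $B$ to the coefficient of $u^3$ shows
that $A$ is symmetric.

The module $X=B/(Bx+Byxy)$ has basis $1,y,xy$, and $\zeta$ acts on it with rank $1$.
The identity and $\zeta$ form a basis of $\End_B(X)$. The endomorphism $\zeta$ factors
through the map $X\to B$ sending $1$ to $xy$. So $\Endbar_B(X)=k$. The module
$U=A\ten_BX$ restricts to $X^4$ over $B$. By adjunction, $\Endbar_A(U)$ has basis
$1,u,u^2,u^3$, and $u^4=a$ in this algebra. Thus $\Endbar_A(U)\cong D$, and there is an
embedding $\Phi:\mod(D)\to\modbar(A)$ with $\Phi(D)=U$.

Suppose that $Y$ is an $A$-$D$-bimodule with $Y\cong U$ in $\modbar(A)$. Then
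$Y\cong X^4\oplus B^r$ as a $B$-module. The number $r$ is the $k$-dimension of the
$D$-subspace $xyxyY$, so it is divisible by $4$. Hence
$$\dim_D(Y)=3+2r\equiv3\pmod 8.$$
On the other hand, $\ker(\zeta)/\Im(\zeta)$ on $Y$ has dimension $4$ over $k$, and so
dimension $1$ over $D$. The $D$-linear operator $v=u-\alpha$ satisfies $v^4=\zeta$ and
$v^8=0$. A Jordan block of $v$ of size $n$ contributes $\min(n,8-n)$ to
$\dim_D(\ker(\zeta)/\Im(\zeta))$. So one block has size $1$ or $7$, and all others have
size $8$. This gives $\dim_D(Y)\equiv\pm1\pmod 8$, a contradiction.
\end{Example}

\begin{Remark}\label{open}
The categories $\CH$ of Section \ref{numberSection} have Grothendieck group
$\mathbb Z^2$, so for $n\neq2$ they contain objects of infinite length. The algebras in
Examples \ref{fewer} and \ref{more} are not symmetric. Thus Theorem \ref{values} does
not decide whether $\ell(\CD)=\ell(A)$ when $A$ is symmetric and, at the same time,
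$\CD$ is maximal and equivalent to the module category of a finite-dimensional algebra.
The theorem shows that neither hypothesis can be omitted. By Theorem
\ref{classification}, a positive answer would imply the Auslander--Reiten conjecture
for triangle equivalences between stable categories of symmetric algebras.
\end{Remark}

\end{document}
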